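\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Id}{\mathcal I}
\newcommand{\Jd}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z_0}
\newcommand{\cc}{\mathfrak c}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{$F_\sigma$ envelopes of analytic directed orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every analytic directed order $P$ is Tukey below an $F_\sigma$ ideal that lies above $\omega^\omega$, the density zero ideal, the summable ideal $\ell_1$, or the top order $[\cc]^{<\omega}$ only if $P$ does. In particular, the non-top $F_\sigma$ ideals are cofinal among all non-top analytic directed orders. We deduce negative answers, in ZFC, to two questions of He, Hru\v{s}\'ak, Rojas-Rebolledo, and Solecki: a non-top $F_\sigma$ ideal need not be below $\ell_1$, and an $F_\sigma$ ideal above $\omega^\omega$ need not be above $\ell_1$. We prove that the $F_\sigma$ ideals above $\omega^\omega$ have no basis of size less than $\mathfrak d$. Assuming $V=L$, we prove that there is no largest non-top $F_\sigma$ ideal and that Tukey reducibility among $F_\sigma$ ideals is $\mathbf\Sigma^2_1$-complete.
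\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far up the $F_\sigma$ ideals reach in the {\bf Tukey order} of analytic directed orders; general references are \cite{Fr,LV,So,ST}. A {\bf directed order} is a nonempty set with a reflexive and transitive relation in which any two elements have an upper bound. It is {\bf analytic} if the set and the relation are analytic subsets of Polish spaces. A map $f\colon P\to Q$ is {\bf Tukey} if preimages of bounded sets are bounded, and $P\leq_TQ$ means that such a map exists. If $P_1,P_2\leq_TQ$, then $P_1\times P_2\leq_TQ$.

A subset of a directed order is {\bf strongly unbounded} if it has no infinite bounded subset, and {\bf weakly bounded} if it has no infinite strongly unbounded subset. A countable union of weakly bounded sets is {\bf $\sigma$-weakly bounded}; for directed orders, this property passes down Tukey reductions. We call $P$ {\bf top} if $[\cc]^{<\omega}\leq_TP$ or, equivalently, if $P$ has a strongly unbounded subset of size $\cc$. A top order is Tukey above all directed orders of size at most $\cc$.

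Ideals of subsets of a countable set are assumed to contain the finite sets and are ordered by inclusion. By \cite{Maz}, the $F_\sigma$ ideals are those of the form
${\rm Fin}(\varphi)=\{a\colon\varphi(a)<\infty\}$
with $\varphi$ a lower semicontinuous submeasure. A family $(\Id_e)_{e\in2^\omega}$ of $F_\sigma$ ideals is {\bf Borel} if $\Id_e={\rm Fin}(\varphi_e)$, where $e\mapsto\varphi_e(a)$ is Borel for each finite set $a$. Our points of reference are
\[
\omega^\omega<_T\Z<_T\ell_1<_T[\cc]^{<\omega},
\]
where $\omega^\omega$ is ordered pointwise, $\Z$ consists of the subsets of $\omega$ of density zero, and $\ell_1$ consists of the sets $a\subseteq\omega$ with $\sum_{n\in a}1/(n+1)<\infty$. Every analytic P-ideal is Tukey below $\ell_1$. For these facts, see \cite{LV,So}.

He, Hru\v{s}\'ak, Rojas-Rebolledo, and Solecki \cite{HHRS}, extending \cite{HRZ}, proved a dichotomy for a class of $F_\sigma$ ideals called flat. A flat ideal is either top, or is $\sigma$-weakly bounded and Tukey below $\Z$, and a Borel condition on the submeasure decides between the two cases. In the first two parts of \cite[Question~5.2]{HHRS}, they asked whether $\ell_1$ divides the class of all $F_\sigma$ ideals in a similar way.
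\begin{enumerate}
\item Is every $F_\sigma$ ideal either top or Tukey below $\ell_1$?
\item Is every $F_\sigma$ ideal that is Tukey above $\omega^\omega$ also Tukey above $\ell_1$?
\end{enumerate}

Our main result, Theorem~\ref{T:env}, places above each analytic directed order $P$ an $F_\sigma$ ideal that is above exactly the same points of reference as $P$. So an order can take the place of $\ell_1$ in (1) only if it is above all non-top analytic directed orders. Likewise, an analytic order can take the place of $\omega^\omega$ in (2) only if it is already above $\ell_1$. In Theorem~\ref{T:ans}, we answer both questions negatively with a single ideal. In Theorem~\ref{T:basis}, we show that (2) remains false when $\ell_1$ is replaced by any list of fewer than $\mathfrak d$ uncountably generated $F_\sigma$ ideals. Finally, in Theorem~\ref{T:top}, we show that no Borel, or even $\mathbf\Pi^1_2$, condition characterizes the top $F_\sigma$ ideals. Under $V=L$, the same theorem shows that being top is as complicated as its definition allows, and that no non-top projective order can replace $\ell_1$ in (1). We do not know whether this last statement is provable in ZFC.

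Several ingredients come from earlier work. To make an analytic condition closed, we ask a subsequence to be so sparse that it dominates a witness. This idea underlies the theorem of Greb\'{\i}k and Vidny\'anszky \cite{GV} that tall analytic ideals contain tall $F_\sigma$ ideals. The use of complexity to exclude an extremal ideal follows Greb\'{\i}k and Hru\v{s}\'ak \cite{GH}. M\'atrai \cite{Ma1} showed that ZFC does not decide whether reductions of the top type to analytic ideals have definable witnesses; Theorem~\ref{T:top}(i) exhibits a related phenomenon among $F_\sigma$ ideals. A bare negative answer to (2) is also close to known results. By a theorem of Solecki and Todorcevic reported in \cite{So}, a nontrivial analytic P-ideal is Tukey equivalent to $\ell_1$ exactly when its height is $\omega$, so any nontrivial $F_\sigma$ P-ideal of larger height refutes (2). Moreover, \cite{So} ascribes to \cite{Ma2} a large family of inequivalent $F_\sigma$ P-ideals, although the ideals from \cite{Ma2} quoted in \cite{HHRS} are flat and are not P-ideals. We use neither statement.

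\section{An envelope theorem}

We prove that an analytic directed order can be enlarged to an $F_\sigma$ ideal without crossing any of the points of reference.

\begin{theorem}\label{T:env}
For each analytic directed order $P$, there is an $F_\sigma$ ideal $\Id$ with the following properties.
\begin{enumerate}
\item[(i)] $P\leq_T\Id$.
\item[(ii)] If $R$ is $\omega^\omega$, $\Z$, $\ell_1$, or $[\kappa]^{<\omega}$ with $\kappa$ uncountable, then $R\leq_T\Id$ if and only if $R\leq_TP$.
\item[(iii)] $\Id$ is $\sigma$-weakly bounded if and only if $P$ is.
\end{enumerate}
\end{theorem}

The ideal will be generated by countable compact sets. We say that a compact metrizable set has {\bf rank at most $r$}, where $r\in\omega$, if its $r$-th Cantor--Bendixson derivative is empty. We need three facts about compact subsets of a compact metric space.
\begin{enumerate}
\item[(R1)] Having rank at most $r$ is preserved by finite unions, compact subsets, and continuous images.
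\item[(R2)] If $K_n\to K$ in the Vietoris topology and all these sets have rank at most $r$, then $U=K\cup\bigcup_nK_n$ is compact and has rank at most $2r$.
\item[(R3)] The nonempty sets of finite rank form a Borel family, and there are Borel functions $x_i$ on this family with $K=\{x_i(K)\colon i\in\omega\}$.
\end{enumerate}
The first fact is standard. For (R2), note that near a point outside $K$, the set $U$ is a union of finitely many $K_n$, so the $r$-th derivative of $U$ is included in $K$. Fact (R3) follows from Borelness of the derivative and the Lusin--Novikov theorem \cite[18.10]{Ke2}. It lets us treat quantifiers over a set of finite rank as number quantifiers.

Let $\K$ be the compact space of nonempty compact subsets of $2^\omega$. For $K,K'\in\K$ and $n\leq\omega$, write $K=_nK'$ if $\{x\res n\colon x\in K\}=\{x\res n\colon x\in K'\}$. This is a closed condition on $(K,K',n)\in\K\times\K\times(\omega+1)$. For $n<\omega$, let $\nu(n)$ be the number of classes of $=_n$. Note that $\nu(0)=1$.

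A {\bf filtration} is a sequence $(\K_N)_{N\in\omega}$ of compact subsets of $\K$ such that $\K_0$ is the set of singletons and $K\cup K'\in\K_{N+1}$ for all $K,K'\in\K_N$. We order $\K_\infty=\bigcup_N\K_N$ by inclusion. Let $T(K)\subseteq2^{<\omega}$ be the tree of initial segments of points of $K$. Put $\varphi(\emptyset)=0$ and, for nonempty $a\subseteq2^{<\omega}$,
\[
\varphi(a)=\inf\{N+1\colon a\subseteq T(K)\hbox{ for some }K\in\K_N\}.
\]
This is a submeasure, and it is lower semicontinuous because each $\K_N$ is compact. We call ${\rm Fin}(\varphi)$ the {\bf ideal of the filtration}. The map $K\mapsto T(K)$ embeds $\K_\infty$ into it cofinally. So the two orders are Tukey equivalent, and we work with $\K_\infty$.

Suppose that for each $e\in2^\omega$ we have a directed order $P_e$ and a function $\pi_e\colon2^\omega\to P_e$. We call the family $(P_e,\pi_e)$ {\bf admissible} if the set
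\begin{equation}\label{E:adm}
\{(e,K)\in2^\omega\times\K\colon K\hbox{ has finite rank and }\pi_e[K]\hbox{ is bounded in }P_e\}
\end{equation}
is analytic. A single pair $(P,\pi)$ is treated as a constant family, and then $e$ is omitted. The parameter $e$ is needed only in Section~\ref{S:top}.

\begin{lemma}\label{L:main}
Let $(P_e,\pi_e)$ be admissible, and let $c\in\omega^\omega$ satisfy $c(n)\geq n+2$. There are filtrations $(\K^e_N)_N$, whose ideals form a Borel family, such that for all $e$ and $N$
\begin{enumerate}
\item[(a)] each $K\in\K^e_N$ has rank at most $2^N$, and $\pi_e[K]$ is bounded;
\item[(b)] for each $n$, a nonempty union of at most $c(n)$ pairwise $=_n$-equivalent members of $\K^e_N$ belongs to $\K^e_{N+1}$;
\item[(c)] if $K_n\in\K^e_N$, $n\in\omega$, and $\bigcup_n\pi_e[K_n]$ is bounded, then some member of $\K^e_{N+1}$ includes $K_n$ for infinitely many $n$.
\end{enumerate}
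\end{lemma}

\begin{proof}
Let $h\mapsto(e_h,U_h)$ be a continuous surjection from $\omega^\omega$ onto the set \eqref{E:adm}. Let $M$ be the compact set of all nondecreasing $m\in(\omega+1)^\omega$ with $m(n)\geq n$ for each $n$. Put
\[
W_0=\{(e_h,U,m)\colon h\in\omega^\omega,\ U\in\K,\ U\subseteq U_h,\ m\in M\cap\omega^\omega,\ h\leq m\},
\]
and let $W$ be the closure of $W_0$ in $2^\omega\times\K\times M$. We claim that
\begin{equation}\label{E:W}
(e,U,m)\in W\hbox{ and }m\in\omega^\omega\ \Rightarrow\ (e,U,m)\in W_0.
\end{equation}
Indeed, take triples $(e_{h_i},U^i,m_i)\in W_0$, with witnesses $h_i$, converging to $(e,U,m)$. For each $n$, we have $h_i(n)\leq m_i(n)=m(n)$ for large $i$. So a subsequence of $(h_i)$ converges to some $h\leq m$, and continuity gives $e=e_h$ and $U\subseteq U_h$.

Let $\K^e_0$ be the set of singletons. Let $\K^e_{N+1}$ consist of
\begin{enumerate}
\item[(A)] all the unions described in (b), and
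\item[(B)] all sets $U=K\cup\bigcup_nK_n$ such that $K,K_n\in\K^e_N$ and, for some $m$ with $(e,U,m)\in W$, we have $K_n=_{m(n)}K$ for each $n$.
\end{enumerate}
Point (b) holds by definition. Its case $n=0$ gives unions of two members of $\K^e_N$; in particular, $\K^e_N\subseteq\K^e_{N+1}$.

We check by induction that $\{(e,K)\colon K\in\K^e_N\}$ is compact. The pairs produced by (A) with a fixed $n$ form a compact set. Each union produced with parameter $n$ is $=_n$-equivalent to a member of $\K^e_N$, so a limit of pairs with parameters tending to infinity is a pair of level $N$. Hence (A) produces a compact set. For (B), the tuples $(e,K,(K_n)_n,m)$ with $K,K_n\in\K^e_N$, $m\in M$, and $K_n=_{m(n)}K$ form a compact set. On this set $U$ is a continuous function of the tuple, since $U=_jK\cup\bigcup_{n<j}K_n$ for each $j$. As $W$ is closed, (B) also produces a compact set. Thus we have defined filtrations. For their submeasures, the sets $\{e\colon\varphi_e(a)\leq N\}$ are closed, so the family of ideals is Borel.

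We prove (a) by induction. The bound on the rank follows from (R1) and (R2). A finite union of sets with bounded images has a bounded image. This covers (A). It also covers (B) when $m$ takes the value $\omega$, because then $K_n=K$ for large $n$. If $m\in\omega^\omega$, then $\pi_e[U]$ is bounded by \eqref{E:W}.

To see (c), pass to a subsequence and assume that $K_n\to K\in\K^e_N$. By (a) and (R2), the set $K\cup\bigcup_nK_n$ has finite rank and a bounded image under $\pi_e$. So it is equal to $U_h$ for some $h$ with $e_h=e$. Pick $m\in M\cap\omega^\omega$ with $h\leq m$, and then $j_0<j_1<\cdots$ with $K_{j_n}=_{m(n)}K$. For $U=K\cup\bigcup_nK_{j_n}$, we have $(e,U,m)\in W_0$. Therefore $U\in\K^e_{N+1}$.
\end{proof}

To handle $\Z$ and $\ell_1$, we use descriptions of these ideals by slaloms, of the kind found in \cite{Fr,LV}. Let $\mathcal B=\{\omega\}$ if $R=\ell_1$. If $R=\Z$, let $\mathcal B$ consist of $\{0\}$ and the intervals $[2^n,2^{n+1})$. Let $\Omega$ be the set of all sequences of finite subsets of $\omega$. For $X\subseteq\Omega$, put $X(k)=\{\alpha(k)\colon\alpha\in X\}$. Given $w\colon\omega\to\omega\setminus\{0\}$, we call $X$ {\bf $w$-narrow} if each $X(k)$ is finite and, for all but finitely many $k$,
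\[
\forall B\in\mathcal B\quad|\{d\cap B\colon d\in X(k)\}|\leq w(k).
\]
For $w(k)=2^k$, we say simply {\bf narrow}.

\begin{lemma}\label{L:narrow}
Let $R$ be $\ell_1$ or $\Z$.
\begin{enumerate}
\item[(i)] For each $w$, there is $u\colon R\to\Omega$ such that preimages of $w$-narrow sets are bounded.
\item[(ii)] There is $v\colon\Omega\to R$ such that preimages of bounded sets are narrow.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu(a)=\sum_{n\in a}1/(n+1)$ if $R=\ell_1$, and $\mu(a)=\sup_{B\in\mathcal B}|a\cap B|/|B|$ if $R=\Z$. In both cases $\mu(a)=\sup_{B\in\mathcal B}\mu(a\cap B)$ and $R=\{a\colon\lim_n\mu(a\setminus n)=0\}$.

(i) For $a\in R$, choose $0=n_0<n_1<\cdots$ with $\mu(a\setminus n_k)\leq2^{-k}/w(k)$ for $k\geq1$. Let $u(a)(k)=a\cap[n_k,n_{k+1})$. Suppose that $A\subseteq R$ and $u[A]$ is $w$-narrow. Then each set $b_k=\bigcup_{a\in A}u(a)(k)$ is finite, and $\mu(b_k)\leq2^{-k}$ for large $k$. Hence $\bigcup A=\bigcup_kb_k\in R$.

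(ii) For $R=\ell_1$, choose pairwise disjoint finite sets $a_{k,d}$, for $k\in\omega$ and $d\in[\omega]^{<\omega}$, with $2^{-k}\leq\mu(a_{k,d})\leq2^{-k+1}$. Let $v(\alpha)=\bigcup_ka_{k,\alpha(k)}$. If $v[X]$ is bounded, then $\sum_k2^{-k}|X(k)|<\infty$, so $X$ is narrow.

For $R=\Z$, assign to the pairs $(k,B)\in\omega\times\mathcal B$ distinct intervals $J_{k,B}\in\mathcal B$. Take $J_{k,B}$ long enough to have subsets $a_{k,B,t}$, for $\emptyset\neq t\subseteq B$, that are independent and of measure $2^{-k}$ for the uniform probability measure on $J_{k,B}$. Let
\[
v(\alpha)=\bigcup\{a_{k,B,\alpha(k)\cap B}\colon k\in\omega,\ B\in\mathcal B,\ \alpha(k)\cap B\neq\emptyset\}.
\]
Each $k$ contributes finitely many terms, so $v(\alpha)\in\Z$. If $X(k)$ is infinite, then $\bigcup v[X]$ has density at least $2^{-k}$ on $J_{k,B}$ for infinitely many $B$. If $X(k)$ has more than $2^k$ traces on $B$, then $\bigcup v[X]$ has density at least $1-(1-2^{-k})^{2^k}\geq1/2$ on $J_{k,B}$. So $X$ is narrow whenever $\bigcup v[X]\in\Z$.
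\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:env}]
Fix a Borel surjection $\pi\colon2^\omega\to P$. The pair $(P,\pi)$ is admissible by (R3). Apply Lemma~\ref{L:main} to it, with any $c$. We call the ideal $\Id$ of the resulting filtration an {\bf envelope} of $P$. For $K\in\K_\infty$, let $N(K)$ be the least $N$ with $K\in\K_N$, and let $g(K)\in P$ be an upper bound of $\pi[K]$.

(i) For $p\in P$, choose $x_p$ with $\pi(x_p)=p$. The map $p\mapsto\{x_p\}$ is Tukey by Lemma~\ref{L:main}(a).

(iii) If $A\subseteq P$ is weakly bounded, then so is $\{K\in\K_N\colon g(K)\in A\}$, by Lemma~\ref{L:main}(c). This gives one implication, and (i) gives the other.

(ii) One implication follows from (i). For the other, let $f\colon R\to\K_\infty$ be Tukey, and put $\gamma(K)=(g(K),N(K))$. We first show that
\begin{equation}\label{E:prod}
R\leq_TP\times\omega.
\end{equation}

Suppose that $R$ is $\omega^\omega$ or $[\kappa]^{<\omega}$. In these orders, weakly bounded sets are bounded. If $\gamma\circ f$ is bounded on a set, then this set is weakly bounded by Lemma~\ref{L:main}(c). So $\gamma\circ f$ is Tukey.

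Now suppose that $R$ is $\ell_1$ or $\Z$. Take $u$ and $v$ from Lemma~\ref{L:narrow} with
\[
w(k)=2^k\,\nu(2^k),
\]
and put $F=f\circ v$. Preimages of bounded sets under $F$ are narrow. We claim that if $\gamma\circ F$ is bounded on $X\subseteq\Omega$, say by $(p,N)$, then $X$ is $w$-narrow. This implies that $\gamma\circ F\circ u$ is Tukey.

If some $X(k)$ were infinite, we could pick a sequence in $X$ with distinct values at $k$. By Lemma~\ref{L:main}(c), $F$ would be bounded on a subsequence, which is impossible since no subsequence is narrow. Assume next that, for infinitely many $k$, the set $X(k)$ has more than $w(k)$ traces on some $B_k\in\mathcal B$. For each such $k$, the pigeonhole principle gives $X_k\subseteq X$ of size $2^k+1$ such that, for $\alpha\in X_k$, the sets $\alpha(k)\cap B_k$ are distinct and the sets $F(\alpha)$ are pairwise $=_{2^k}$-equivalent. By Lemma~\ref{L:main}(b), the set $U_k=\bigcup F[X_k]$ is in $\K_{N+1}$. Also, $\pi[U_k]$ is bounded by $p$. By Lemma~\ref{L:main}(c), $F$ is bounded on the union of infinitely many $X_k$. Such a union is not narrow, a contradiction. This proves the claim and \eqref{E:prod}.

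If all countable subsets of $P$ were bounded, then $P\times\omega$, and hence $R$, would be $\sigma$-weakly bounded. This is false for $\omega^\omega$ and $[\kappa]^{<\omega}$, which have uncountable cofinality. It is then false for $\Z$ and $\ell_1$, which are above $\omega^\omega$. So $P$ has an increasing unbounded sequence. Hence $\omega\leq_TP$, and $R\leq_TP\times\omega\leq_TP$.
\end{proof}

\section{$F_\sigma$ ideals and basic orders}

In this section, we answer the two questions. Recall from \cite{ST} that a partial order with a separable metric topology is {\bf basic} if
\begin{enumerate}
\item[---] least upper bounds of pairs exist and depend continuously on the pair;
\item[---] bounded sequences have convergent subsequences;
\item[---] convergent sequences have bounded subsequences.
\end{enumerate}
Analytic P-ideals, among them $\ell_1$ and $\Z$, and $G_\delta$ ideals of compact subsets of Polish spaces are basic orders with Polish topologies.

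\begin{theorem}\label{T:ans}
\leavevmode
\begin{enumerate}
\item[(i)] There is a $\sigma$-weakly bounded $F_\sigma$ ideal that is not Tukey below any Polish basic order.
\item[(ii)] There is an $F_\sigma$ ideal that is Tukey incomparable with $\ell_1$ and is above $\Z$ and above every $G_\delta$ ideal of compact sets.
\item[(iii)] There is a non-top $F_\sigma$ ideal that is above every analytic P-ideal and every $G_\delta$ ideal of compact sets.
\end{enumerate}
\end{theorem}

The ideal in (ii) is a counterexample to both (1) and (2). The proof uses Theorem~\ref{T:env} and the following lemma.

\begin{lemma}\label{L:basic}
Let $(\K_N)$ be a filtration consisting of countable sets.
\begin{enumerate}
\item[(i)] $\K_\infty\not\leq_TQ$ for each Polish basic order $Q$.
\item[(ii)] If $\omega^\omega\leq_T\K_\infty$, then $\Jd\leq_T\K_\infty$ for each $G_\delta$ ideal $\Jd$ of compact subsets of a Polish space.
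\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a complete metric $d$ on $Q$, and let $f\colon\K_\infty\to Q$ be any function. The set $\{(x,f(\{x\}))\colon x\in2^\omega\}$ is an uncountable separable metric space, so it has a nonempty subset $\Gamma$ without isolated points. We choose nonempty finite subsets $D_0\subseteq D_1\subseteq\cdots$ of the projection of $\Gamma$ to $2^\omega$, and we write $q_n=\bigvee_{x\in D_n}f(\{x\})$. To obtain $D_{n+1}$, add for each $x\in D_n$ a point $x'\neq x$ such that $x'\res n=x\res n$ and $f(\{x'\})$ is close to $f(\{x\})$. By continuity of least upper bounds, we can do so with $d(q_n,q_{n+1})<2^{-n}$.

The sequence $(q_n)$ converges, so it has a bounded subsequence. Being increasing, it is bounded. On the other hand, $\bigcup_nD_n$ has no isolated points, so no countable compact set includes it. Thus $f$ is not Tukey.

(ii) A compact set that is a countable union of members of $\Jd$ belongs to $\Jd$; see \cite[Theorem~3]{Ke1} and, for noncompact spaces, \cite[Section~2]{HHRS}. Fix a continuous surjection $\rho\colon\omega^\omega\to\Jd$ and a continuous injection $\iota\colon\omega^\omega\to2^\omega$. For $J\in\Jd$, choose $\alpha_J$ with $\rho(\alpha_J)=J$. Given $\beta\in\omega^\omega$ and $K\in\K_\infty$, the set $C=\{\alpha\leq\beta\colon\iota(\alpha)\in K\}$ is countable and compact. So $\bigcup\rho[C]$ is compact and belongs to $\Jd$. It follows that $J\mapsto(\alpha_J,\{\iota(\alpha_J)\})$ is Tukey, and $\Jd\leq_T\omega^\omega\times\K_\infty\leq_T\K_\infty$.
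\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ans}]
Take envelopes of the one-point order, of $\Z$, and of $\ell_1$, respectively. Apply Theorem~\ref{T:env} and Lemma~\ref{L:basic}.
\end{proof}

An ideal as in Theorem~\ref{T:ans}(i) can also be written down directly. Start with the singletons, and let
\[
\K_{N+1}=\Big\{K\cup\bigcup_nK_n\colon K,K_n\in\K_N\hbox{ and }K_n=_nK\hbox{ for all }n\Big\}.
\]
As in the proof of Lemma~\ref{L:main}, this is a filtration consisting of sets of finite rank. Each $\K_N$ is weakly bounded by compactness, and Lemma~\ref{L:basic}(i) applies.

\section{$F_\sigma$ ideals above $\omega^\omega$}

Question (2) asks whether $\ell_1$ is the least $F_\sigma$ ideal above $\omega^\omega$. We show that there is no least such ideal and not even a small basis. By \cite[Theorem~2.1]{HHRS}, no uncountably generated $F_\sigma$ ideal is below a $G_\delta$ ideal of compact sets. The next theorem strengthens that result.

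\begin{theorem}\label{T:basis}
Let $\mathfrak F$ be a family of fewer than $\mathfrak d$ uncountably generated $F_\sigma$ ideals. There is an $F_\sigma$ ideal that is Tukey above $\omega^\omega$ and above every $G_\delta$ ideal of compact sets, but above no member of $\mathfrak F$.
\end{theorem}

Let $H\colon\omega\to\omega\setminus\{0\}$. A set $X\subseteq\prod_nH(n)$ is {\bf full at} $s\in\prod_{i<n}H(i)$ if, for each $j<H(n)$, some member of $X$ extends $s^\frown j$.

\begin{lemma}\label{L:full}
Let $\Jd$ be an uncountably generated $F_\sigma$ ideal. There are a nondecreasing $H$ and a map $z\colon\prod_nH(n)\to\Jd$ such that $z[X]$ is unbounded whenever $X$ is full at arbitrarily long sequences.
\end{lemma}

\begin{proof}
Let $\Jd={\rm Fin}(\varphi)$. For some $N$, the compact set $\{a\colon\varphi(a)\leq N\}$ is not a countable union of bounded sets. Remove from it all relatively open subsets that are such unions. What remains is a nonempty compact set $V_\emptyset$ such that $\varphi(\bigcup V)=\infty$ for each nonempty relatively open $V\subseteq V_\emptyset$.

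Suppose that $H\res n$ is defined, along with nonempty relatively clopen sets $V_s\subseteq V_\emptyset$ for $s$ of length $n$. Choose finite sets $d_s\subseteq\bigcup V_s$ with $\varphi(d_s)>n$. Let $H(n)$ be larger than all $|d_s|$ and all earlier values of $H$. List $d_s$, with repetitions, as $\{k_{s,j}\colon j<H(n)\}$, and put $V_{s^\frown j}=\{a\in V_s\colon k_{s,j}\in a\}$. Finally, choose $z(\alpha)\in\bigcap_nV_{\alpha\res n}$. If $X$ is full at $s$, then $d_s\subseteq\bigcup z[X]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:basis}]
For $\Jd\in\mathfrak F$, take $H_\Jd$ and $z_\Jd$ from Lemma~\ref{L:full}. Since $|\mathfrak F|<\mathfrak d$, there is $c$ with $c(n)\geq n+2$ such that, for each $\Jd\in\mathfrak F$,
\begin{equation}\label{E:c}
c(n)\geq H_\Jd(n+\nu(n))\hbox{ for infinitely many }n.
\end{equation}
Let $\Id$ be an envelope of $\omega^\omega$ constructed with this $c$, and let $\pi$ and $g$ be as in the proof of Theorem~\ref{T:env}. By Lemma~\ref{L:basic}(ii), $\Id$ is above every $G_\delta$ ideal of compact sets. Assume that $f\colon\Jd\to\K_\infty$ is Tukey for some $\Jd\in\mathfrak F$. Write $H=H_\Jd$ and $F=f\circ z_\Jd$. By the Baire category theorem, there are $N$ and nonmeager sets $Z_0\supseteq Z_1\supseteq\cdots$ in $\prod_nH(n)$ such that $F[Z_0]\subseteq\K_N$ and $g(F(\alpha))\res k$ is constant on $Z_k$.

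Fix $k$. Choose $n\geq k$ satisfying the inequality in \eqref{E:c} and a sequence $s$ of length $n$ such that $Z_k$ is dense above $s$. Color each $\alpha\in Z_k$ by the $=_n$-class of $F(\alpha)$. Some color class is full at some $t\supseteq s$ of length less than $n+\nu(n)$. Otherwise, we could extend $s$ by one entry $\nu(n)$ times, leaving one color behind at each step, and arrive at a sequence that no member of $Z_k$ extends. So there is $X_k\subseteq Z_k$ of one color that is full at $t$ and has $H(|t|)\leq c(n)$ elements. By Lemma~\ref{L:main}(b), $U_k=\bigcup F[X_k]$ is in $\K_{N+1}$.

On $\bigcup_kX_k$, each coordinate of $g\circ F$ takes finitely many values. Hence $\bigcup_k\pi[U_k]$ is bounded in $\omega^\omega$. By Lemma~\ref{L:main}(c), $F$ is bounded on the union $X$ of infinitely many $X_k$. Then $z_\Jd[X]$ is bounded, contradicting Lemma~\ref{L:full}.
\end{proof}

\section{Complexity of the top type}\label{S:top}

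We now ask whether some other dichotomy can separate the top $F_\sigma$ ideals from the rest. A set $D\subseteq2^\omega$ is $\mathbf\Sigma^2_1$ if, for some $e^*\in2^\omega$, it is the set of all $e$ satisfying a statement of the form
\begin{equation}\label{E:theta}
\theta(e,e^*)\colon\quad\exists X\subseteq2^\omega\ \psi(X,e,e^*),
\end{equation}
where the quantifiers of $\psi$ range over integers and reals. This class has a universal set, so it is not closed under complements. Tukey reducibility between projective directed orders is a statement of this form.

\begin{theorem}\label{T:top}
\leavevmode
\begin{enumerate}
\item[(i)] There is an $F_\sigma$ ideal with a strongly unbounded subset of size $\aleph_1$ and none larger. It is top if and only if the continuum hypothesis holds.
\item[(ii)] For each $\mathbf\Sigma^1_2$ set $D\subseteq2^\omega$, there is a Borel family of $F_\sigma$ ideals such that $\Id_e$ is top for $e\in D$ and is $\sigma$-weakly bounded for $e\notin D$.
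\item[(iii)] Assume $V=L$. For each $\mathbf\Sigma^2_1$ set $D\subseteq2^\omega$, there is a Borel family of $F_\sigma$ ideals such that $\Id_e$ is top if and only if $e\in D$.
\item[(iv)] Assume $V=L$. A projective directed order that is Tukey above all non-top $F_\sigma$ ideals is top.
\end{enumerate}
\end{theorem}

By (iii), Tukey reducibility among $F_\sigma$ ideals is consistently not projective. In contrast, reductions between analytic basic orders are always witnessed by maps measurable with respect to the $\sigma$-algebra generated by analytic sets \cite{ST}. Point (iv) leaves the following problem.

\begin{question}
Does ZFC prove that there is no Tukey largest non-top $F_\sigma$ ideal?
\end{question}

By Theorem~\ref{T:env}, it is equivalent to ask this about analytic directed orders.

For (iii), we use a variant of Todorcevic's orders of compact subsets of a stationary set \cite{To}. Let $Y$ be the set of all functions $y\colon\alpha\times\alpha\to2$ with $\alpha<\omega_1$. We call $|y|=\alpha$ the {\bf length} of $y$, and we think of $y$ as a binary relation on $\alpha$. Extending $y$ by the value $2$, we regard $Y$ as a subspace of $3^{\omega_1\times\omega_1}$. For $\delta<\omega_1$, the set $Y_\delta=\{y\colon|y|\leq\delta\}$ is compact and metrizable. Restriction to $\delta\times\delta$, written $y\mapsto y\res\delta$, maps $Y$ continuously onto $Y_\delta$.

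For $G\subseteq Y$, let $P(G)$ consist of all compact sets $a$ of finite rank, each included in some $Y_\delta$, such that
\begin{equation}\label{E:PG}
\hbox{no }y\in G\hbox{ is in the closure of }\{z\in a\colon|z|<|y|\}.
\end{equation}
This family contains the finite subsets of $Y$ and is closed under finite unions. We order it by inclusion.

\begin{lemma}\label{L:club}
\leavevmode
\begin{enumerate}
\item[(i)] If $A\colon\omega_1\times\omega_1\to2$ and $A\res\alpha\in G$ for all $\alpha$ in a club $C$, then the singletons $\{A\res\alpha\}$, $\alpha\in C$, form a strongly unbounded subset of $P(G)$.
\item[(ii)] If $\{|y|\colon y\in G\}$ includes no club, then each sequence $(a_\xi)_{\xi<\omega_1}$ in $P(G)$ is bounded on an infinite set of indices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\alpha_0<\alpha_1<\cdots$ are in $C$ and $\alpha$ is their supremum, then $A\res\alpha_n\to A\res\alpha\in G$.

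(ii) We can assume that all $a_\xi$ are nonempty and have rank at most $r$. Take a countable elementary submodel $M$ of a large $H(\lambda)$ that contains the sequence and is such that $\delta=M\cap\omega_1$ is not the length of a member of $G$. The sets $B\subseteq\omega_1$ with $\delta\in B\in M$ form a countable family closed under finite intersections, and each of them is cofinal below $\delta$. So there are $\xi_0<\xi_1<\cdots<\delta$ such that each of these sets contains almost all $\xi_n$. In other words, a property of $a_\delta$ with parameters in $M$ is shared by almost all $a_{\xi_n}$.

We have $a_{\xi_n}\subseteq Y_\delta$. For each finite $F\subseteq\delta\times\delta$, the projections of $a_{\xi_n}$ and $a_\delta$ to $3^F$ are equal for almost all $n$. Thus $a_{\xi_n}$ converges to $b=\{y\res\delta\colon y\in a_\delta\}$. By (R1) and (R2), the set $a=b\cup\bigcup_na_{\xi_n}$ is a compact subset of $Y_\delta$ of finite rank.

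It remains to check \eqref{E:PG} for $a$. Let $y\in G$ and $\alpha=|y|$. If $\alpha>\delta$, then $y\notin Y_\delta$, and there is nothing to prove. Since $\alpha\neq\delta$, we can assume that $\alpha<\delta$. As $a_\delta\in P(G)$, there is a finite $F\subseteq\alpha\times\alpha$ such that no member of $a_\delta$ of length less than $\alpha$ agrees with $y$ on $F$. The same is then true of $b$. The parameters $\alpha$, $F$, and the restriction of $y$ to $F$ are in $M$, so it is also true of almost all $a_{\xi_n}$. The finitely many remaining $a_{\xi_n}$ satisfy \eqref{E:PG}. Hence $y$ is not in the closure of $\{z\in a\colon|z|<\alpha\}$.
\end{proof}

Through a Borel bijection, we identify $2^\omega$ with the space of structures $(d,<,E)$ in which $d\subseteq\omega$, $<$ is a linear order on $d$, and $E\subseteq d\times d$. Let $\WO$ be the coanalytic set of those structures in which $<$ is a well-order. Each $x\in\WO$ is isomorphic to a unique $y_x\in Y$, and all members of $Y$ arise in this way. Put $\pi(x)=\{y_x\}$ for $x\in\WO$, and $\pi(x)=\emptyset$ otherwise.

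\begin{lemma}\label{L:adm}
Let $G_e\subseteq Y$, $e\in2^\omega$, be such that $\{(e,x)\colon x\in\WO\hbox{ and }y_x\in G_e\}$ is coanalytic. Then the family $(P(G_e),\pi)$ is admissible.
\end{lemma}

\begin{proof}
Let $K\in\K$ have finite rank. We claim that $\pi[K]$ is bounded in $P(G_e)$ if and only if there are a linear order $\prec$ on $\omega$ and a nonempty compact $Z\subseteq3^{\omega\times\omega}$ of finite rank with the following properties.
\begin{enumerate}
\item[---] For each $z\in Z$, we have $z^{-1}\{0,1\}=d_z\times d_z$ for a $\prec$-initial segment $d_z$. We write $x(z)$ for the structure $(d_z,\prec,z^{-1}\{1\})$.
\item[---] Each $x\in K$ is outside $\WO$ or is isomorphic to $x(z)$ for some $z\in Z$.
\item[---] If $z\in Z$ is in the closure of $\{z'\in Z\colon d_{z'}\subsetneq d_z\}$, then it is not the case that $x(z)\in\WO$ and $y_{x(z)}\in G_e$.
\end{enumerate}
By (R3), these conditions are analytic in $(e,K,\prec,Z)$, so the claim implies the lemma.

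If a nonempty $a\subseteq Y_\delta$, with $\delta\geq\omega$, bounds $\pi[K]$, we obtain $\prec$ and $Z$ by copying $\delta$ and $a$ to $\omega$. Conversely, given $\prec$ and $Z$, let $d$ be the largest well-ordered initial segment of $\prec$, and let $\delta$ be its order type. The set $\{z\in Z\colon d_z\subseteq d\}$ is closed in $Z$ and consists exactly of those $z$ with $x(z)\in\WO$. Copy it to a subset $a$ of $Y_\delta$. Then $a$ is compact and has finite rank. It satisfies \eqref{E:PG} by the third condition, and it bounds $\pi[K]$ by the second.
\end{proof}

The last lemma is a known condensation argument. It goes back to Jensen's proof of $\diamondsuit$ and has been used for completeness results on $2^{\omega_1}$; see \cite{FFKM}. We include the proof in the form we need.

\begin{lemma}\label{L:L}
Assume $V=L$, and let $D\subseteq2^\omega$ be $\mathbf\Sigma^2_1$. There are sets $G_e$ as in Lemma~\ref{L:adm} such that $G_e$ satisfies the hypothesis of Lemma~\ref{L:club}{\rm(i)} for $e\in D$ and that of Lemma~\ref{L:club}{\rm(ii)} for $e\notin D$.
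\end{lemma}

\begin{proof}
Let $\theta$ and $e^*$ define $D$ as in \eqref{E:theta}, and let ${\rm ZF}^-$ be ZF without the power set axiom. Put $y\in G_e$ if $y$ is isomorphic to some $(L_\gamma,\in)$ with $e,e^*\in L_\gamma$ and
\[
L_\gamma\models{\rm ZF}^-+\hbox{``}\omega_1\hbox{ exists''}+\theta(e,e^*),\qquad\omega_1^{L_\gamma}=|y|.
\]
This is coanalytic in $e$ and a code for $y$. Indeed, apart from well-foundedness and Borel conditions, it says that two well-orders are isomorphic, that is, that neither embeds into a proper initial segment of the other.

Let $e\in D$. Then $L_{\omega_2}\models\theta(e,e^*)$. Choose $\eta$ with $\omega_1<\eta<\omega_2$ and $L_\eta\prec L_{\omega_2}$. Choose a bijection $j\colon\omega_1\to L_\eta$, and let $A$ be the pullback of $\in$ under $j$. For club many $\alpha$, the set $j[\alpha]$ is an elementary submodel of $L_\eta$ that contains $e$ and $e^*$ and has $j[\alpha]\cap\omega_1=\alpha$. By condensation, $A\res\alpha\in G_e$ for these $\alpha$.

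Conversely, assume that $S=\{|y|\colon y\in G_e\}$ includes a club. We show that $e\in D$. Let $M\prec L_{\omega_2}$ consist of the elements definable from $e$ and $e^*$. Then $M$ contains $S$ and a club subset of $S$, so $\delta=M\cap\omega_1$ is in $S$. Let $L_\gamma$ witness this, and let $L_\beta$ be the transitive collapse of $M$. Each element of $L_\beta$ is definable in $L_\beta$ from $e$ and $e^*$. If $\beta<\gamma$, then $L_\gamma$ contains the satisfaction relation of $L_\beta$, and so it sees that $\delta$ is countable. This contradicts $\omega_1^{L_\gamma}=\delta$. Hence $\delta<\gamma\leq\beta$. All reals of $L_\beta$ lie in $L_\delta$, so $L_\gamma$ and $L_\beta$ have the same reals. Therefore $\theta(e,e^*)$ passes from $L_\gamma$ to $L_\beta$ and, by elementarity, to $L_{\omega_2}$. Thus $e\in D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:top}]
(i) Let $P=[\omega_1]^{<\omega}$. Put $\pi'(x)=\{|y_x|\}$ for $x\in\WO$, and $\pi'(x)=\emptyset$ otherwise. The set $\pi'[K]$ is bounded exactly when there are finitely many linear orders such that each $x\in K$ is outside $\WO$ or has its order isomorphic to one of them. So $(P,\pi')$ is admissible by (R3), and we can apply Lemma~\ref{L:main}. Pick one element of $\WO$ of each countable order type. Their singletons form a strongly unbounded subset of $\K_\infty$, by Lemma~\ref{L:main}(a). By Lemma~\ref{L:main}(c), $\K_\infty$ is the union of $\aleph_1$ weakly bounded sets, and each of these meets a strongly unbounded set in a finite set.

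(ii) Write $D$ as the projection of a coanalytic set, and multiply the sections by $2^\omega$. We get a coanalytic $C\subseteq2^\omega\times2^\omega$ with $|C_e|=\cc$ for $e\in D$ and $C_e=\emptyset$ for $e\notin D$. Put $P_e=[C_e]^{<\omega}$ and $\pi_e(x)=\{x\}\cap C_e$. This family is admissible by (R3), as $\pi_e[K]$ is bounded exactly when all but finitely many points of $K$ lie outside $C_e$. Apply Lemma~\ref{L:main}. If $e\in D$, the singletons of points of $C_e$ form a strongly unbounded set of size $\cc$, by (a). If $e\notin D$, each $\K^e_N$ is weakly bounded, by (c).

(iii) Take the sets $G_e$ from Lemma~\ref{L:L}. By Lemma~\ref{L:adm}, we can apply Lemma~\ref{L:main} to $(P(G_e),\pi)$. If $e\in D$, then Lemmas~\ref{L:club}(i) and \ref{L:main}(a) give a strongly unbounded set of $\aleph_1=\cc$ singletons in $\K^e_\infty$. If $e\notin D$, then, by Lemmas~\ref{L:club}(ii) and \ref{L:main}(a) and (c), each uncountable subset of each $\K^e_N$ has an infinite bounded subset. So $\K^e_\infty$ is not top.

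(iv) Suppose that $Q$ is projective, is not top, and is above all non-top $F_\sigma$ ideals. Let $D$ be $\mathbf\Sigma^2_1$, and take $(\Id_e)$ from (iii). Then
\[
e\notin D\ \Leftrightarrow\ \Id_e\leq_TQ,
\]
and the right-hand side is $\mathbf\Sigma^2_1$. So $\mathbf\Sigma^2_1$ is closed under complements, a contradiction.
\end{proof}

\end{document}
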